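\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
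\newcommand{\ft}{\mathfrak t}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Groups of extended affine Lie type]{Classification of groups of extended affine Lie type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isogeny, the groups of extended affine Lie type over an algebraically closed field of any positive characteristic, in all types and nullities. Each one is an elementary group over a quantum torus, a tame multiloop group, or a group of mixed type in characteristic $2$ or $3$. In contrast with characteristic $0$, every extended affine root system occurs. In characteristic $2$, outside types $A$ and $G_2$, the root system determines the group. As an application, we identify the groups obtained from integral forms of extended affine Lie algebras in these small characteristics.
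\end{abstract}
\maketitle

\section{Introduction}

\emph{Extended affine root systems} (EARS) go back to Saito's work on simple elliptic singularities \cite{Sai85}. Lie algebras with such root systems were proposed by H\o egh-Krohn and Torresani \cite{HT90}, and the theory of these \emph{extended affine Lie algebras} (EALAs) was founded in \cite{AABGP97}. In characteristic $0$ their centerless cores, called Lie tori, have been classified type by type; see \cite{BGK96,Yos00,AG01,AFY08} and the survey \cite{Neh11}. Each is a special linear algebra over a quantum torus or a multiloop algebra \cite{ABFP09}. Unlike the finite and affine theories, this one has neither an isomorphism theorem nor an existence theorem. Different Lie tori can share a root system, and some EARS belong to no EALA \cite{AG01}.

The study of positive characteristic was begun by Azam, Farahmand Parsa and Izadi Farhadi \cite{AFI22}. For reduced types of rank at least $2$, they obtained an integral form of the core from a Chevalley automorphism, and used it to define Lie algebras and groups over arbitrary fields. Integral forms were developed further in \cite{AI23,Az25a,Az25b}. These works are the analogue of Chevalley's construction of the split simple groups. They leave open the analogue of Chevalley's classification, which is to describe the groups by axioms over the ground field and then to find all of them.

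In this paper we solve that problem. A \emph{group of type $R$} is generated by homogeneous copies of $\SL_2$ indexed by the non-isotropic roots of an EARS $R$, and its Lie algebra has exactly these non-isotropic roots, each with multiplicity one (Definition \ref{def}). In characteristic $0$ these are the axioms of a Lie torus. Our main result, Theorem \ref{main}, states that over an algebraically closed field of characteristic $p>0$ every such group is isogenous to one of the following:
\begin{itemize}
\item[(i)] an elementary linear group over a quantum torus;
\item[(ii)] a multiloop group defined by automorphisms of order prime to $p$;
\item[(iii)] an explicit group $G_R$ of mixed type, where $p=3$ if $R$ has type $G_2$ and $p=2$ otherwise.
\end{itemize}
There is no restriction on the nullity or on the type; $A_1$ and $BC_\ell$ are included. Isogenous groups have isomorphic centerless cores, so the Lie algebras are classified along with the groups.

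The groups in (i) and (ii) come from characteristic $0$. Thus nothing new appears for $p\geq5$. The groups in (iii) restore the two theorems that are missing in characteristic $0$. \emph{Every} EARS is the root system of a group (Theorem \ref{exist}). Moreover, there is \emph{exactly one} isogeny class for each EARS not of type $A$ or $G_2$ when $p=2$, and for each EARS of type $G_2$ when $p=3$. This remains true over every perfect field (Theorem \ref{unique}).

Several ingredients have a history. Groups of mixed type are due to Tits \cite{Tit74}, and they reappear among the pseudo-reductive groups of \cite{CGP15}. Our $G_R$ are graded versions of these groups. Semidirect products were used to construct the pseudo-reductive groups of type $BC_\ell$ in \cite{BRSS22}. In nullity one, the link between twisted affine groups and pseudo-reductive groups is due to Tits and Louren\c co; see \cite{Lou19}. Jordan tori were classified in characteristic not $2$ by Yoshii \cite{Yos00}, and structurable tori in characteristic not $2$ or $3$ in \cite{AFY08}. Like Yoshii, we use the structure theory of prime Jordan algebras in type $A_1$. The passage from root groups to Jordan structures follows ideas of Loos \cite{Loo79} and Faulkner \cite{Fau00}. We do not use the classification of Lie tori.

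The paper is organized as follows. Section \ref{roots} collects facts on root systems. Section \ref{groups} contains the axioms and a Gauss decomposition for formal curves. The groups $G_R$ are constructed in Section \ref{mixed}. In Section \ref{trans} we show that a group outside family (i) has a finite dimensional representation, and hence a simple algebraic quotient. In Section \ref{class} the group is recovered from this quotient. Section \ref{uniq} treats lifting and uniqueness, and Section \ref{appl} applies the results to the groups of \cite{AFI22}. We do not consider non-split forms, or the central extensions within an isogeny class.

\section{Extended affine root systems}\label{roots}

In this section we fix notation and prove one lemma on root systems. Unless stated otherwise, $k$ is algebraically closed of characteristic $p>0$.

Let $R$ be an irreducible EARS in the sense of \cite[II.2.1]{AABGP97}, with set of non-isotropic roots $R^\times$. In particular $2\al\notin R$ for $\al\in R^\times$. Let $Q$ be the lattice spanned by $R$, and $\Lam$ its sublattice of isotropic vectors. The image $\Delta$ of $R^\times$ in $\bar Q=Q/\Lam$ is an irreducible finite root system, possibly of type $BC_\ell$. \emph{Long} will mean of maximal length.

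By \cite[Chapter II]{AABGP97} we can fix a splitting $Q=\bar Q\oplus\Lam$, written $\ga=\bar\ga+\lam_\ga$, such that $R^\times=\bigcup_{a\in\Delta}(a+S_a)$. Here $S_a=-S_a\sub\Lam$ depends only on the length of $a$, contains $0$ if $a/2\notin\Delta$, and
\begin{equation}\label{rule}
S_b+\pa ba S_a\sub S_b,\qquad R^\times+m\Lam=R^\times,
\end{equation}
with $m=3$ in type $G_2$ and $m=4$ otherwise. In the simply laced types of rank at least $2$ we have $S_a=\Lam$. In type $G_2$ each $S_a$ is a group, and $S_a=\Lam$ for short $a$.

Let $W\sub\GL(Q)$ be the Weyl group, and $W_1$ the kernel of its map onto the Weyl group $\bar W$ of $\Delta$. For $\al,\al+\sg\in R^\times$ with $\sg\in\Lam$ we have
\begin{equation}\label{transl}
w_{\al+\sg}w_\al(\ga)=\ga+\pa\ga\al\sg .
\end{equation}
So $W_1$ is a subgroup of finite index in $\Hom(\bar Q,\Lam)$. It has finitely many orbits on $R^\times$. Hence there is a finite set $\Pi\sub R^\times$ from which all of $R^\times$ is obtained by reflections in elements of $\Pi$.

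\begin{lem}\label{quasi}
Let $\tilde Q$ be the abelian group with generators $[\al]$, $\al\in R^\times$, and relations $[w_\al\be]=[\be]-\pa\be\al[\al]$. Then $\tilde Q$ is finitely generated. The kernel of $\tilde Q\to Q$ is a finite $r$-group, where $r=3$ in type $G_2$ and $r=2$ otherwise.
\end{lem}

\begin{proof}
The set $\Pi$ generates $\tilde Q$. It suffices to show that a function $f$ from $R^\times$ to a $\Z[1/r]$-module which respects the relations extends to a homomorphism on $Q$. Put $f_\al(\sg)=f(\al+\sg)-f(\al)$ whenever $\sg\in\Lam$ and $\al+\sg\in R^\times$. By \eqref{transl},
\[
f(\be+n\sg)=f(\be)+nf_\al(\sg),\qquad n=\pa\be\al .
\]
We can choose $\be$ with $n$ invertible in $\Z[1/r]$. Therefore $f_\al(\sg+\tau)=f_\al(\sg)+f_\al(\tau)$ whenever the three terms are defined. This applies on $m\Lam$ and on each $\Z\sg$, so $f_\al$ extends to a homomorphism on $\Lam$. The displayed formula shows that $\al$ and $\be$ give the same homomorphism if $n$ is invertible. By irreducibility it is independent of $\al$.

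After subtracting a homomorphism on $Q$, we may thus assume that $f$ factors through $\Delta$ and vanishes on a base. Then $f$ vanishes on the indivisible roots. In type $BC_\ell$ we also have $-f(2a)=f(-2a)=f(2a)-4f(a)$. So $f=0$.
\end{proof}

We call a homomorphism $\tilde Q\to k^\times$, regarded as a function on $R^\times$, a \emph{quasi-character}.

\section{Groups of extended affine Lie type}\label{groups}

In this section we give the axioms, two families of examples, and the basic structure theory. Here $k$ may also have characteristic $0$.

Let $\CA=\bigoplus_{\ga\in Q}\CA_\ga$ be a graded associative unital $k$-algebra, for instance the algebra spanned by the homogeneous operators on a graded vector space. For each $\al\in R^\times$ let $\varphi_\al:\SL_2(k)\to\CA^\times$ be a homomorphism given by polynomials in the matrix entries. Put
\[
x_\al(c)=\varphi_\al\sm1c01,\qquad h_\al(c)=\varphi_\al\sm c00{c^{-1}},\qquad n_\al=\varphi_\al\sm01{-1}0 .
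\]
Let $G$ be the group generated by the $x_\al(c)$, $c\in k$. Let $G[\ep]\sub\CA[\ep]^\times$ be the group generated by the $x_\al(f)$, $f\in k[\ep]$. The \emph{Lie algebra} of $G$ is
\[
L=\{X\in\CA\mid G[\ep]\text{ contains some }1+\ep^nX+O(\ep^{n+1}),\ n\geq1\}.
\]
Substitutions $\ep\mapsto c\ep^j$, products and commutators show that $L$ is a Lie algebra. It is stable under conjugation by $G$, which we denote by $\Ad$.

\begin{DEF}\label{def}
The group $G$, with the maps $\varphi_\al$, is a \emph{group of type $R$} if the following hold for all $\al\in R^\times$.
\begin{itemize}
\item[(G1)] $x_\al(c)=\sum_nc^ne_\al^{(n)}$ with $e_\al^{(n)}\in\CA_{n\al}$, and $x_{-\al}(c)=\varphi_\al\sm10c1$.
\item[(G2)] $\Ad h_\al(c)$ acts on $\CA_\ga$ as $c^{\pa\ga\al}$.
\item[(G3)] The element $e_\al=e_\al^{(1)}$ is a basis of $L\cap\CA_\al$, and $L\cap\CA_\ga=0$ for $\ga\notin R^\times\cup\Lam$.
\end{itemize}
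\end{DEF}

A character $\chi\in\Hom(Q,k^\times)$ acts on $\CA$ and sends $x_\al(f)$ to $x_\al(\chi(\al)f)$. Hence $L$ is graded. For $a\in\bar Q$ we write $L(a)=\bigoplus_{\lam\in\Lam}L_{a+\lam}$, and similarly for other graded spaces. We put $L^\times=\bigoplus_\al ke_\al$ and $X_\al=x_\al(k)$. The $h_\al(c)$ generate a subgroup $T$, which acts on $\CA$ through the whole torus $\Hom(\bar Q,k^\times)$.

\begin{rem}\label{zero}
In characteristic $0$, an element of $G[\ep]$ with constant term $1$ is a product of terms $\exp(\ep f\Ad(g)e_\al)$ with $g\in G$. By the Campbell--Hausdorff formula, $L$ is then generated by the $e_\al$, and (G3) says that it is a Lie torus. In small characteristic the brackets of the $e_\al$ lose information, and this is the reason for defining $L$ by curves.
\end{rem}

\begin{exa}\label{qt}
Let $A$ be a quantum torus, that is, a twisted group algebra of $\Lam$. Let $\ell\geq1$. The group $E_{\ell+1}(A)$ generated by the elementary matrices in $\CA=M_{\ell+1}(A)$ has type $R$, where $\Delta=A_\ell$ and $R^\times=\Delta+\Lam$.
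\end{exa}

\begin{exa}\label{loop}
Let $\Gamma\sub\Lam$ have finite index prime to $p$, with $R^\times+\Gamma=R^\times$. Let $D=\Hom(Q/\Gamma,\Gm)$ act on a simple adjoint algebraic group $H$ with Lie algebra $\fh$. Assume that the weight $0$ has multiplicity $\rank\Delta$ in $\fh$, and that the weights outside $\Lam/\Gamma$ are the classes of the elements of $R^\times$.

For $\al\in R^\times$, the connected fixed group of $\ker\al\sub D$ is reductive, with maximal torus $D^0$ and roots $\pm\bar\al$. Let $y_{\pm\al}$ be its root homomorphisms. Write $k[\Lam]=\bigoplus kt^\lam$ and put
\[
x_\al(c)=y_\al(ct^{\lam_\al})\in H(k[\Lam])\sub\End(\fh)\otimes k[\Lam].
\]
These elements generate a group of type $R$, because $L_\ga\sub\fh_{\ga+\Gamma}\,t^{\lam_\ga}$. We call it the \emph{tame multiloop group} of $(H,D)$.
\end{exa}

From now on $G$ is a group of type $R$. Let $\hat G\sub\CA[[\ep]]$ be the $\ep$-adic closure of the group of elements of $G[\ep]$ with constant term $1$. Put $M=\hat G\cap\CA(0)[[\ep]]$. For a set $\Sigma\sub Q\setminus\Lam$ closed under addition, let $U_\Sigma$ be the group of $g\in\hat G$ such that $g-1$ has its coefficients in $\bigoplus_{\ga\in\Sigma}\CA_\ga$. Fix a total ordering of the group $\bar Q$, and let $U^\pm$ correspond to $\Sigma=\{\ga\mid\pm\bar\ga>0\}$. Clearly $M$ normalizes $U^\pm$.

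\begin{lem}\label{gauss}
{\rm(i)} For any total order on $\Sigma\cap R^\times$, each element of $U_\Sigma$ is uniquely an ordered product $\prod x_\al(f_\al)$, with $f_\al\in\ep k[[\ep]]$ tending to $0$.

{\rm(ii)} Each $g\in\hat G$ is uniquely a product $u^-mu^+$ with $u^\pm\in U^\pm$ and $m\in M$. If $g\equiv1\pmod{\ep^n}$, then all coordinates $f_\al$ of $u^\pm$ are divisible by $\ep^n$.

{\rm(iii)} $n_\al x_\be(c)n_\al^{-1}=x_{w_\al\be}(\eta_{\al\be}c)$ for some $\eta_{\al\be}\in k^\times$.
\end{lem}

\begin{proof}
(i) Suppose that $g\in U_\Sigma$ agrees with such a product modulo $\ep^n$. The coefficient of $\ep^n$ in their quotient lies in $L$, so by (G3) it is a unique combination of the $e_\al$, $\al\in\Sigma\cap R^\times$. This determines the next coefficients of the $f_\al$.

(ii) Suppose that $g\equiv g_0+\ep^nY\pmod{\ep^{n+1}}$, where $g_0\in\CA(0)[\ep]$ and $Y$ has no component in $\CA(0)$. For $s\in T$ we have
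\[
sgs^{-1}g^{-1}\equiv1+\ep^n(sYs^{-1}-Y)\pmod{\ep^{n+1}}.
\]
As $L$ is graded, each homogeneous component of $Y$ lies in $L$. So $Y=\sum c_\al e_\al$. We remove $Y$ by multiplying with the elements $x_\al(-c_\al\ep^n)$, on the left for $\bar\al<0$ and on the right for $\bar\al>0$. This process converges. The remaining assertions follow by comparing degrees in $\bar Q$, one power of $\ep$ at a time.

(iii) The group $\varphi_\al(\SL_2)$ acts on $\bigoplus_j\CA_{\ga+j\al}$, and $n_\al$ changes the signs of the weights. So $n_\al\CA_\ga n_\al^{-1}=\CA_{w_\al\ga}$. Now apply (i) to $n_\al x_\be(\ep)n_\al^{-1}$, with $\Sigma$ the set of positive multiples of $w_\al\be$.
\end{proof}

By (iii), $G$ is generated by the finitely many groups $\varphi_\al(\SL_2)$, $\al\in\Pi$.

A \emph{representation} of $G$ in an algebra $\CB$ is an $\ep$-adically continuous homomorphism $\rho:G[\ep]\to\CB[\ep]^\times$ such that each $\rho_\al=\rho\circ\varphi_\al$ is a polynomial map with coefficients in $\CB$. Representations in an affine algebraic group are defined in the same way. Every subquotient of the $G$-module $L$ gives a representation. We call $\rho$ \emph{graded} if $\CB$ is $Q$-graded and the $\rho_\al$ satisfy (G1) and (G2).

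If $\rho_\al$ is trivial, then (G2) for $G$ shows that $\rho_\be$ is trivial whenever $\pa\be\al\neq0$. So if $\rho$ is non-trivial, then every $\rho_\al$ is non-trivial. In that case we write
\begin{equation}\label{qv}
\rho(x_\al(c))=1+c^{q_\al}v_\al+\text{higher terms},\qquad v_\al\neq0 .
\end{equation}
Here $q_\al$ is the largest power of $p$ such that $\rho_\al$ factors through the corresponding Frobenius map of $\SL_2$. It is constant on $W$-orbits.

\begin{lem}\label{diag}
Let $\rho$ be non-trivial. If an automorphism of $\rho(G)$ sends each $\rho(x_\al(c))$ to $\rho(x_\al(\delta(\al)c))$, then $\delta$ is a quasi-character.
\end{lem}

\begin{proof}
The relation $x_\al(1)x_{-\al}(-1)x_\al(1)=x_{-\al}(-1)x_\al(1)x_{-\al}(-1)$ forces $\delta(\al)\delta(-\al)=1$. So $\rho(n_\al)$ is sent to $\rho(h_\al(\delta(\al))n_\al)$. Apply the automorphism to Lemma \ref{gauss}(iii).
\end{proof}

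Let $L_c$ be the $G$-submodule of $L$ generated by $L^\times$. It is a Lie subalgebra, and its $G$-invariants form a central ideal. This ideal is the largest submodule contained in $L(0)$. The quotient $L_{cc}$ is the \emph{centerless core} of $G$.

\begin{DEF}
Two groups $G$ and $G'$ of type $R$ are \emph{isogenous} if there are scalars $\kappa_\al\in k^\times$ and an isomorphism of graded Lie algebras $L_{cc}\to L_{cc}'$ which carries $\Ad x_\al(c)$ to $\Ad x'_\al(\kappa_\al c)$ for all $\al$ and $c$.
\end{DEF}

\begin{pro}\label{isog}
{\rm(i)} The kernel in $G$ of a non-trivial graded representation is central. In particular $G/Z(G)$ acts faithfully on $L_{cc}$, and isogenous groups are isomorphic modulo their centers.

{\rm(ii)} If $G$ and $G'$ have non-trivial graded representations with $\rho(x_\al(c))=\rho'(x'_\al(\kappa_\al c))$, then they are isogenous.
\end{pro}

\begin{proof}
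The lowest term of $\rho(\prod x_\al(f_\al))-1$ is a non-trivial combination of the $v_\al$, and these have distinct degrees $q_\al\al$. So $\rho$ is injective on $U^\pm$. Also $\rho(M)\sub\CB(0)[[\ep]]$, and triangular decompositions are unique in $\CB[[\ep]]$. Hence $\rho(g)$ determines the coordinates $f_\al$ of any $g\in\hat G$.

(i) An element $g\in\hat G\cap\ker\rho$ thus lies in $M$. Its commutator with $x_\al(\ep)$ lies in $U^\pm\cap\ker\rho$, so $g$ commutes with $G$. For $z\in G\cap\ker\rho$, apply this to $g=[z,x_\al(\ep)]$ and put $\ep=c$. We find that $z$ is central modulo $Z(G)$. Since $G$ is perfect, $z$ is central.

(ii) Rescale so that $\kappa_\al=1$, and let $w$ be a word in the generators. The coefficient of $e_\ga$ in $\Ad(w)e_\be$ is the linear coefficient of the coordinate $f_\ga$ of $wx_\be(\ep)w^{-1}$. It is therefore the same for $G$ and $G'$. These numbers determine all linear relations among the vectors $\Ad(w)e_\be$ in $L_{cc}$, so the two modules are isomorphic. The module structure determines $\ad(\Ad(w)e_\be)$, and hence the bracket.
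\end{proof}

\section{Groups of mixed type}\label{mixed}

In this section we assume that $p=2$ and $\Delta\neq G_2$, or that $p=3$ and $\Delta=G_2$. We construct a group $G_R$ for an arbitrary $R$. For $S\sub\Lam$, let $k[S]$ be the span of the $t^\lam$, $\lam\in S$.

If $\Delta$ is reduced, let $H$ be the adjoint Chevalley group of type $\Delta$, with root homomorphisms $y_a$. We define $G_R\sub H(k[\Lam])$ by the generators
\[
x_\al(c)=y_{\bar\al}(ct^{\lam_\al}),\qquad\al\in R^\times .
\]
If $\Delta=BC_\ell$, let $V$ have a symplectic basis $v_{\pm i}$ of weights $\pm\epsilon_i$. We use the group $\Sp(V)\ltimes V\sub\GL_{2\ell+1}$ over $k[\Lam]$, with $y_a$ the root homomorphisms of $\Sp(V)$. We define $G_R$ by
\[
x_\al(c)=\begin{cases}
\big(y_{2\bar\al}(c^2t^{2\lam_\al}),\ ct^{\lam_\al}v_{\pm i}\big)&\text{if }\bar\al=\pm\epsilon_i,\\
\big(y_{\bar\al}(ct^{\lam_\al}),\ 0\big)&\text{otherwise.}
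\end{cases}
\]
In the first case $\varphi_\al$ comes from the symmetric square of the natural module, which in characteristic $2$ is
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto
\begin{pmatrix}a^2&b^2&ab\\c^2&d^2&cd\\0&0&1\end{pmatrix}.
\]

\begin{thm}[Existence Theorem]\label{exist}
$G_R$ is a group of type $R$. In particular, every irreducible EARS is the root system of a group of extended affine Lie type.
\end{thm}

\begin{proof}
Only (G3) needs proof. Suppose first that $\Delta$ is reduced. Write $\fh=\ft\oplus\bigoplus kE_a$, and put
\[
\ft'=\{h\in\ft\otimes k[\Lam]\mid b(h)k[S_b]\sub k[S_b]\text{ for all }b\in\Delta\},\qquad
\fm=\ft'\oplus\bigoplus_ak[S_a]E_a .
\]
We claim that $\fm$ is stable under $x_\al(c)$. Let $a=\bar\al$. The image of $\ft'$ lies in $\fm$ by definition.

Let $b\neq-a$, $n\geq1$ and $b+na\in\Delta$. If $b+na$ equals $w_ab$, or if $n=1$ and it equals $w_ba$, then $S_b+nS_a\sub S_{b+na}$ by \eqref{rule}. The same inclusion holds if $b+na$ is a short root of $G_2$. In all other cases $a$ and $b$ are short and $b+na$ is long. Then the coefficient of $E_{b+na}$ in $\Ad y_a(c)E_b$ is $\pm pc^n=0$.

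Let $b=-a$. We have $S_a+2S_a\sub S_a$. It remains to see that $t^{\lam+\mu}[E_a,E_{-a}]\in\ft'$ for $\lam,\mu\in S_a$. For a root $b'$, the integer $\pa{b'}a$ is divisible by $p$ or equals $\pm1$, unless $\Delta=G_2$ and $b'=\pm a$. We conclude by \eqref{rule}, or in the last case because $S_a$ is a group. This proves the claim.

It follows that $L\sub\fh\otimes k[\Lam]$ normalizes $\fm$. Suppose that $t^\lam E_a\in L$. As $H$ is adjoint, there is $h\in\ft$ with $a(h)=1$. Then $t^\lam E_a=[h,t^\lam E_a]\in\fm$, so $\lam\in S_a$.

Now let $\Delta=BC_\ell$, $S=S_{\epsilon_1}$ and $E=S_{2\epsilon_1}$. Replacing each short $\al$ by $2\al$ gives a system of type $C_\ell$ with the same reflections. The preceding argument, applied to the linear parts, proves (G3) in the weights $\pm\epsilon_i\pm\epsilon_j$. By \eqref{rule}, the matrix entries of the linear parts of the generators preserve $k[S]$, and their squares preserve $k[E]$. So all translation parts have coefficients in $k[S]$. This proves (G3) in the weights $\pm\epsilon_i$.

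For the long roots, let $\omega(y)=\sum_{i>0}y_iy_{-i}$, with polar form $\langle\ ,\ \rangle$, and set
\[
F_{(g,w)}(y)=\omega(g^{-1}y)+\omega(y)+\langle w,y\rangle^2 .
\]
Then $F_{(g,w)(g',w')}(y)=F_{(g,w)}(y)+F_{(g',w')}(g^{-1}y)$. On $x_\al(f)$ this cocycle equals $ft^{\lam_\al}y_{\mp i}^2$ if $\bar\al=\pm2\epsilon_i$, and it vanishes otherwise. So its values on $G_R[\ep]$ are forms $\sum f_iy_i^2$ with $f_i\in k[E][\ep]$. If $(g,w)=1+\ep^nX+\cdots$, the coefficients of $\ep^n$ in the $f_i$ are the components of $X$ of weights $\pm2\epsilon_i$. They therefore lie in $k[E]$.
\end{proof}

\section{Translations and finite dimensional representations}\label{trans}

The goal of this section is Theorem \ref{fd}, which produces a finite dimensional representation of every group that does not come from a quantum torus.

Let $N$ be generated by $T$ and the $n_\al$. Let $\Theta$ be its normal subgroup generated by $T$ and the elements $n_\be n_\al^{-1}$ with $\bar\al=\bar\be$ long. Let $b_0$ be the highest root of $\Delta$. Each $\theta\in\Theta$ acts on $L(b_0)$ as a homogeneous operator, with degree in $\Lam$.

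\begin{DEF}
We call $G$ \emph{periodic} if the degrees on $L(b_0)$ of those $\theta\in\Theta$ which act trivially on $L(0)$ form a subgroup of finite index in $\Lam$.
\end{DEF}

\begin{lem}\label{units}
Let $0\in S\sub\Lam$. Let $u_\lam$, $\lam\in S$, be units of an associative $k$-algebra, with $u_0=1$, and put $u_\lam=0$ for $\lam\notin S$. Assume that for $\lam,\mu,\nu\in S$
\begin{equation}\label{jor}
u_\lam u_\mu^{-1}u_\lam\in ku_{2\lam-\mu},\qquad
u_\lam u_\mu^{-1}u_\nu+u_\nu u_\mu^{-1}u_\lam\in ku_{\lam-\mu+\nu}.
\end{equation}
Put $c(\lam,\mu)=u_\lam u_\mu u_\lam^{-1}u_\mu^{-1}$.

{\rm(i)} Each $c(\lam,\mu)$ is algebraic over $k$ and commutes with each $u_\nu$ up to sign.

{\rm(ii)} Suppose that all $c(\lam,\mu)^2$ are scalars. If they are all roots of unity, then each $u_\lam$ has a power that commutes with all $u_\nu$. Otherwise $S$ is a group and $u_\lam u_\mu\in k^\times u_{\lam+\mu}$.
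\end{lem}

\begin{proof}
Write $\sim$ for equality up to a non-zero scalar. Then $u_\mu^{-1}\sim u_{-\mu}$ and $u_\lam u_\mu u_\lam\sim u_{2\lam+\mu}$. In particular, finitely many $u_\lam$ generate all the others up to scalars.

(i) Let $g=u_{\lam_1}\cdots u_{\lam_r}$ with $\sum\lam_i=0$, and let $g^*$ be the reversed product. Then $gu_\nu g^*\sim u_\nu$. The case $\nu=0$ gives $g^*\sim g^{-1}$, so $gu_\nu\sim u_\nu g$. This applies to $c=c(\lam,\mu)$. With $x=u_\lam$ and $y=u_\mu$ we have $xyx^{-1}+x^{-1}yx\in ky$. Multiplying by $y^{-1}$ gives $c+x^{-1}c^{-1}x\in k$. So $c$ is algebraic of degree at most $2$. Conjugation by $u_\nu$ multiplies $c$ by a scalar which permutes the roots of its minimal polynomial. That scalar is $\pm1$. In particular
\begin{equation}\label{cc}
c+c^{-1}\in k\quad\text{or}\quad c-c^{-1}\in k .
\end{equation}

(ii) By (i), commutators of words in the $u_\lam$ are bimultiplicative up to sign. This gives the first assertion. Suppose that $c(\sg,\tau)^2$ has infinite order. We have
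\[
c(\lam+2n\sg,\mu+2n\tau)=\pm c(\lam,\mu)\,c(\sg,\mu)^{2n}c(\lam,\tau)^{2n}c(\sg,\tau)^{4n^2}.
\]
For large $n$ the square of this element has infinite order, so the element is a scalar by \eqref{cc}. Hence every $c(\lam,\mu)$ is a scalar.

Put $z_1=u_{\lam+2n\sg}$, $z_2=u_{\mu+2n\tau}$ and $z_3=u_{-2n\sg-2n\tau}$. Then $u_\lam u_\mu\sim z_1z_2z_3$. Moreover $z_3z_2z_1=\kappa_1\kappa_2^n\,c(\sg,\tau)^{-4n^2}z_1z_2z_3$, with $\kappa_1,\kappa_2\in k^\times$ independent of $n$. Choose $n$ so that this factor is not $-1$. Then \eqref{jor} gives $z_1z_2z_3\in ku_{\lam+\mu}$.
\end{proof}

Such families occur in $G$ when $\Delta\neq A_1$. Fix $\al\in R^\times$ with $a=\bar\al$ long, and $b\in\Delta$ with $\pa ba=1$. Let $S=\{\lam\in\Lam\mid\al+\lam\in R^\times\}$. The space $L(b)\oplus L(b-a)$ is a sum of natural modules for each $\varphi_{\al+\lam}(\SL_2)$. So $E_\lam=\ad e_{\al+\lam}:L(b-a)\to L(b)$ is bijective, with inverse $\ad e_{-\al-\lam}$. The element $\theta_\lam=n_{\al+\lam}n_\al^{-1}$ acts on $L(b)$ as
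\begin{equation}\label{fam}
u_\lam=E_\lam E_0^{-1}.
\end{equation}
The operator $-E_\lam E_\mu^{-1}E_\lam$ is the action of the component in $L(a)$ of $\Ad x_{\al+\lam}(1)e_{-\al-\mu}$. The operator $E_\lam E_\mu^{-1}E_\nu+E_\nu E_\mu^{-1}E_\lam$ is the action of $[[e_{\al+\lam},e_{-\al-\mu}],e_{\al+\nu}]$. By (G3), the $u_\lam$ satisfy \eqref{jor}.

\begin{lem}\label{unip}
Let $\theta\in\Theta$. Suppose that $\theta$ commutes on $L^\times$ with $\ad X$, for all long $a$ and all $X\in[L(a),L(-a)]$. Then $\theta^{p^2}$ acts trivially on $L(0)$. If $\Delta\neq A_1$, the hypothesis holds whenever $\theta$ commutes with $\Theta$ on $L^\times$.
\end{lem}

\begin{proof}
For long $\al$ and $X\in L(0)$ we have $\Ad x_\al(c)X=X+c[e_\al,X]$. Hence $\theta-1$ maps $L(0)$ into the sum of the spaces $[L(a),L(-a)]$, $a$ long. By hypothesis it maps this sum into the centralizer of $L^\times$ in $L(0)$. By the same formula it kills that centralizer. So $(\theta-1)^3=0$ on $L(0)$.

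For the last assertion let $X\in[L(a),L(-a)]$ and $X'=\theta X-X$. If $\pa ba=\pm1$, then $\ad X$ acts on $L(b)$ as a combination of elements of $\Theta$, by \eqref{fam}. If $\pa ba=0$, it acts as zero. Thus $X'$ kills $L(b)$ for all roots $b\neq\pm a$. For $y\in L(a)$, the element $[X',y]\in L(a)$ then kills $L(b-a)$, where $\pa ba=1$. The $E_\lam$ are linearly independent, so $[X',y]=0$. The same holds for $y\in L(-a)$.
\end{proof}

\begin{pro}\label{high}
If $\Delta\neq A_1$, then $G$ is periodic or isogenous to a group $E_{\ell+1}(A)$.
\end{pro}

\begin{proof}
In this proof we replace $N$, $\Theta$ and $T$ by their images in $\GL(L^\times)$. Let $N_1\supseteq N_0$ be the preimages in $N$ of $W_1\supseteq1$. Let $K$ be the rational vector space $k^\times/\text{torsion}$. By Lemma \ref{diag}, $N_0$ consists of quasi-characters. By Lemma \ref{quasi}, it embeds modulo torsion in $\Hom(Q,K)$. Let $N_2$ be the kernel of the restriction map $N_0\to\Hom(\Lam,K)$. As $W$ fixes $\Lam$, the group $N_0/N_2$ is central in $N/N_2$.

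\emph{Step 1: $\Theta\cap N_0\sub N_2$.} Commutators define a $\bar W$-invariant biadditive map $W_1\times W_1\to\Hom(\Lam,K)$. Identify $E=\bar Q\otimes\mathbb Q$ with its dual, so that $W_1\sub E\otimes\Lam$. Since $E$ is absolutely irreducible, the map has the form $(x\otimes\sg,y\otimes\tau)\mapsto(x,y)\,\psi(\sg,\tau)$.

Apply Lemma \ref{units}(i) to \eqref{fam}. The square of $[\theta_\lam,\theta_\mu]$ commutes with the shifts $u_\nu$ on $L(b)$, so $[\theta_\lam,\theta_\mu]\in N_2$. Thus $\psi=0$, and $N_1/N_2$ is a torsion-free abelian group with an action of $\bar W$. The image of $\Theta$ in it is generated by the elements $n_\be n_\al^{-1}$, and each of these is inverted by a reflection. So this image has no rational coinvariants, and hence no invariants. The claim follows.

\emph{Step 2: commutators in $\Theta$.} By Step 1, commutators in $\Theta$ give a $\bar W$-equivariant bilinear map $(E\otimes\Lam)^2\to\Hom(\bar Q,K)$. For fixed $\sg,\tau\in\Lam$ this is an invariant trilinear form $\xi:E^3\to K$. It is symmetric in its first two arguments, because $\bigwedge^2E$ has no constituent isomorphic to $E$ \cite[V, \S2, Ex.~3]{Bou68}. So $\xi$ is determined by the linear forms $\xi(a,a,\cdot)$, $a\in\Delta$.

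If the root $c$ equals $a$ or is orthogonal to $a$, then $\xi(a,a,c)=0$, as one sees by applying $w_c$. Such roots $c$ span $E$ unless $\Delta=A_\ell$.

Suppose that all the forms $\xi$ vanish. Then commutators in $\Theta$ are quasi-characters of finite order. The subgroup $T$ is central in $\Theta$. The quotient $\Theta/T$ is finitely generated, since $\theta_\lam\theta_\mu^{-1}\theta_\lam\in\theta_{2\lam-\mu}T$. Quasi-characters of order dividing a given integer form a finite group, so $[\Theta,\Theta]$ is finite. Hence the center of $\Theta$ has finite index, and $G$ is periodic by Lemma \ref{unip}.

\emph{Step 3: type $A_\ell$.} Suppose that some $\xi$ is non-zero. Then $\Delta=A_\ell$ with $\ell\geq2$, and $\xi(a,a,b)\neq0$ for some roots with $\pa ba=1$. Take $\al=a$ in \eqref{fam}, so that $S=\Lam$. Each $c(\lam,\mu)^2$ is diagonal on $L(b)$ and commutes with all the shifts $u_\nu$, so it is a scalar. One of these scalars has infinite order. By Lemma \ref{units}(ii), the span of the $u_\lam$ is closed under multiplication.

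We now use the standard coordinates, as in \cite{BGK96}. Choose vectors $e_{ij}$ of degree $\epsilon_i-\epsilon_j$ with $[e_{ij},e_{jr}]=e_{ir}$ for distinct $i,j,r$. The group generated by $T$ and the $n_a$, $a\in\Delta$, permutes the spaces $L(\epsilon_i-\epsilon_j)$ through the symmetric group. The stabilizer of $A=L(\epsilon_1-\epsilon_2)$ acts on $A$ by scalars. We thus obtain bijections $x\mapsto e_{ij}(x)$ from $A$ to $L(\epsilon_i-\epsilon_j)$, normalized by $e_{ij}(1)=e_{ij}$, and a unital product on $A$ with
\[
[e_{ij}(x),e_{jr}(y)]=e_{ir}(xy).
\]
The $u_\lam$ span the left multiplications of $A$, or its right multiplications. As this span is closed under composition, $A$ is associative. So $A$ is a quantum torus.

The space $L_c(0)$ is spanned by the brackets $[e_{ij}(x),e_{ji}(y)]$. Their action on $L^\times$ is determined by $A$ and the Jacobi identity, and an element of $L_c(0)$ is $G$-invariant exactly when it centralizes $L^\times$. Finally, $\Ad x_\al(c)=1+c\ad e_\al$ on the spaces $L(b)$ with $b\neq-\bar\al$, and these generate $L_c$. The same description holds for $E_{\ell+1}(A)$, so the two groups are isogenous.
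\end{proof}

We turn to $\Delta=\{\pm a\}$, and write $L_\pm=L(\pm a)$, $e=e_a$ and $f=e_{-a}$. By Lemma \ref{gauss}(i), the groups $U^\pm$ are abelian. For $x=\sum c_\al e_\al\in L_\pm$ put $\exp x=\prod x_\al(c_\al)$. Let $-P_x:L_\mp\to L_\pm$ be the corresponding block of $\Ad\exp x$. Then $P_x$ is quadratic in $x$, and its linearization is $\{x,y,x'\}=[[x,y],x']$.

\begin{lem}\label{jordan}
The space $J=L_+$, with unit $e$ and operators $U_x=P_xP_f$, is a finitely generated quadratic Jordan algebra. We have $U_xy\neq0$ for $x,y\neq0$. The graded algebra $J$ determines $G$ up to isogeny.
\end{lem}

\begin{proof}
The maps $P_e$ and $P_f$ are restrictions of $-\Ad n_a$, so $U_e=1$. It remains to prove, for both signs, that
\[
\{x,y,P_xz\}=P_x\{y,x,z\},\qquad P_{P_xy}=P_xP_yP_x .
\]
The first identity is the cubic part in $x$ of the equation
\[
\Ad(\exp x)\ad y\Ad(\exp x)^{-1}=\ad(\Ad(\exp x)y).
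\]

It suffices to prove the second for $x=e+\ep x'$. We have $\exp e=(\exp f)n_a(\exp f)$. Apply Lemma \ref{gauss}(ii) to $(\exp f)^{-1}\exp(\ep x')\exp f$. This gives $\exp x=v_1wv_2$, where $w\in Mn_a$ and each $v_i-1$ has negative degrees. Comparing blocks in this equation and in its inverse, we see that both $\Ad w$ and $\Ad w^{-1}$ restrict to $-P_x$ on $L_-$. Since $wU^-w^{-1}=U^+$, we have $w\exp(\ep y)w^{-1}=\exp(-\ep P_xy)$. The block $L_-\to L_+$ of this equation is the second identity.

The homogeneous elements of $J$ are invertible. Leading terms for an ordering of $\Lam$ therefore show that $U_xy\neq0$. Finite generation follows from $U_{e_{a+\lam}}e_{a+\mu}\in k^\times e_{a+2\lam+\mu}$. Finally, $L_{cc}$ is the quotient of $L_+\oplus[L_+,L_-]\oplus L_-$ by the centralizer of $L^\times$ in $[L_+,L_-]$. Its bracket and its $G$-action are given by $P$.
\end{proof}

\begin{lem}\label{perfd}
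A periodic group has a non-trivial finite dimensional representation.
\end{lem}

\begin{proof}
Let $B(g)$ denote the block $L(b_0)\to L(b_0)$ of $\Ad g$. Then $B(u^-mu^+)=B(m)$, and $B$ is multiplicative on $M$. Let $\theta\in\Theta$ act trivially on $L(0)$. We claim that some power of $\theta$ commutes with all $B(g)$, $g\in G$.

Let $M_j$ be the subgroup of elements of $M$ congruent to $1$ modulo $\ep^j$. The quotients $M_j/M_{j+1}$ embed in $L(0)$. They have exponent $p$, and $\theta$ acts trivially on them. By induction, $\theta^{p^n}$ acts trivially on every $M_j/M_{j+n+1}$. Take for $n$ four times the height of $b_0$, and put $z=B(\theta^{p^n})$.

Let $u^\pm\in U^\pm$ be finite products of elements $x_\al(c_\al\ep)$. Then $B(u^+u^-)$ is a polynomial in $\ep$ of degree at most $n$. It equals $B(m)$ for some $m\in M$, so it commutes with $z$. As the $c_\al$ are arbitrary, $z$ commutes with $B(u^+u^-)$ for all $u^\pm\in U^\pm$. Let $M'$ be the group of those $m\in M$ for which $B(m)$ commutes with $z$. We have shown that $U^+U^-\sub U^-M'U^+$. So $U^-M'U^+$ is closed under multiplication, and it contains every product of elements $x_\al(c\ep)$. Putting $\ep=1$ proves the claim.

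By periodicity we obtain homogeneous automorphisms $z_1,\dots,z_\nu$ of $L(b_0)$ which commute with all $B(g)$, hence with each other, and whose degrees are a basis of a subgroup of finite index in $\Lam$. Let $Y$ be the $G$-module generated by $L(b_0)$, modulo its largest submodule that has zero component in $L(b_0)$. A sum $\sum g_jy_j$, with $y_j\in L(b_0)$, vanishes in $Y$ exactly when $\sum B(gg_j)y_j=0$ for all $g\in G$. So the $z_i$ extend to commuting homogeneous automorphisms of the $G$-module $Y$.

Being graded, $Y$ is free over $k[z_1^{\pm1},\dots,z_\nu^{\pm1}]$. Its part $Y^\times$ with degrees outside $\Lam$ has finite rank, by (G3). The sum of the $\varphi_\al(\SL_2)$-modules generated by $Y^\times$, for $\al\in\Pi$, is stable under $G$, because $x_{\pm\al}(c)-1$ maps $Y(0)$ into $Y^\times$. This sum is therefore $Y$, and $Y$ has finite rank. The module $Y/\sum(z_i-1)Y$ is finite dimensional and has the weight $b_0$.
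\end{proof}

\begin{thm}\label{fd}
Suppose that $G$ is not isogenous to a group $E_{\ell+1}(A)$. Then $G$ has a non-trivial finite dimensional representation. Moreover $G$ is periodic, except possibly when $\Delta=A_1$ and $J$ is not special.
\end{thm}

\begin{proof}
By Proposition \ref{high} and Lemma \ref{perfd}, we may assume that $\Delta=A_1$. By Lemma \ref{jordan}, $J$ is prime and nondegenerate. The theorem of McCrimmon and Zelmanov \cite[\S15]{MZ88} says that such an algebra is special or is an Albert form. In the latter case it embeds in a split Albert algebra over an extension field of $k$.

Let $J$ be special, and let $C$ be a simple quotient of an associative algebra generated by $J$. The images $u_\lam\in C$ of the $e_{a+\lam}$ satisfy \eqref{jor}, and $e_{a+\lam}\mapsto u_\lam\otimes t^\lam$ embeds $J$ in $C\otimes k[\Lam]$. The elements $c(\lam,\mu)^2$ are central and algebraic, hence scalars. So Lemma \ref{units}(ii) applies.

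In the second case of that lemma, $J$ is the Jordan algebra of the quantum torus $A=\bigoplus ku_\lam\otimes t^\lam$. Then $G$ is isogenous to $E_2(A)$, which is excluded. In the first case, each $x=e_{a+\lam}$ has a central power. The element $\theta_\lam$ acts as $U_x$ on $L_+$, and as $U_x^{-1}$ on $L_-\cong J$. So a power of $\theta_\lam$ commutes with $[L_+,L_-]$ on $L^\times$. By Lemma \ref{unip}, $G$ is periodic.

Now let $J$ be an Albert form. Being finitely generated, it lies in a split Albert algebra over a finitely generated $k$-algebra. By specialization, $J$ has a proper ideal of finite codimension. Let $I_\pm\sub L_\pm$ be its two copies, and let $I_0=\{X\in L_c(0)\mid[X,L_\pm]\sub I_\pm\}$. Then $L_c/(I_+\oplus I_0\oplus I_-)$ is a non-trivial finite dimensional $G$-module.
\end{proof}

\section{The classification}\label{class}

In this section we prove the main result.

\begin{thm}[Classification Theorem]\label{main}
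Let $k$ be algebraically closed of characteristic $p>0$, and let $R$ be an irreducible EARS. Every group of type $R$ over $k$ is isogenous to one of the following:
\begin{itemize}
\item[(i)] the group $E_{\ell+1}(A)$ of a quantum torus $A$;
\item[(ii)] a tame multiloop group;
\item[(iii)] the group $G_R$, where $p=2$ and $\Delta\neq G_2$, or $p=3$ and $\Delta=G_2$.
\end{itemize}
\end{thm}

We use two standard facts about affine algebraic groups.
\begin{itemize}
\item[(F1)] Let a diagonalizable group scheme $D$ act on a smooth group $X$. Then $X^D$ is smooth, with Lie algebra $(\Lie X)^D$. If $X$ is reductive, so is $(X^D)^0$. An equivariant surjection $X\to Y$ maps $(X^D)^0$ onto $(Y^D)^0$ \cite[A.8.10--A.8.14]{CGP15}.
\item[(F2)] Let $F$ be a closed commutative group of semisimple elements in a connected reductive group. If $|F/F^0|$ is divisible by no torsion prime of that group, then $F$ lies in a torus \cite[\S2]{Ste75}.
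\end{itemize}
The image of $T$ in an algebraic quotient of $G$ is again denoted by $T$. In a non-trivial quotient it is a torus of dimension $\rank\Delta$, since a perfect connected group has no non-trivial central torus.

\begin{lem}\label{quot}
Suppose that $G$ has a non-trivial finite dimensional representation. Then it has a representation $\rho$ onto a simple adjoint group $H$ with the following properties.

{\rm(i)} There is a $G$-equivariant linear map $d\rho:L_c\to\fh=\Lie H$ which sends $e_\al$ to $v_\al$ if $q_\al=1$, and to $0$ otherwise.

{\rm(ii)} The image $\fd$ of $d\rho$ contains all root spaces of $H$.

{\rm(iii)} For each $\al$, either $q_\al=1$, or $q_\al=p=2$ and $2\bar\al\in\Delta$.
\end{lem}

\begin{proof}
The image of $G$ in a finite dimensional representation is generated by closed connected perfect subgroups. So it is closed, connected and perfect, and it has a simple adjoint quotient $H$.

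Property (i) holds for every such $\rho$. Indeed, suppose that $\sum c_i\Ad(g_i)e_{\al_i}=0$, and put $g=\prod g_ix_{\al_i}(c_i\ep)g_i^{-1}$. Then $g\equiv1\pmod{\ep^2}$. By Lemma \ref{gauss}(ii), the tangent vector of $\rho(g)$ is fixed by $T$. The tangent vectors that arise from all such relations form an $H$-submodule of $\fh$. As $T$ acts trivially on it, so does $H$. Since $H$ is adjoint, it is zero.

Normalize the invariant form on cocharacters of $H$ so that short coroots have squared length $1$. Fix $\al$, and choose $\rho$ so that the squared length of $\rho\circ h_\al$, a positive integer, is minimal. Suppose that all $q_\be>1$. Then $\rho_\be=\mathrm{Fr}\circ\rho'_\be$ for all $\be$, where $\mathrm{Fr}$ is the Frobenius map of $H$. The $\rho'_\be$ define a representation, because $\mathrm{Fr}$ is a homeomorphism of $H(k[\ep])$ onto its image. This divides the squared length by $p^2$, contrary to minimality. Hence $\fd\neq0$.

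By the Chevalley relations, a non-zero submodule of $\fh$ contains all root spaces, with one exception. If $p$ is the ratio of the squared root lengths of $H$, it may contain the short root spaces only. Suppose that this happens for $\fd$. The special isogeny $\pi$ from $H$ to the adjoint group of the dual type kills the short root spaces. So $d\pi(\fd)$ has only the weight $0$, and it vanishes. Hence $\pi\circ\rho$ factors through $\mathrm{Fr}$. As $\pi$ multiplies squared lengths by $p$, this again contradicts minimality. This proves (ii).

By (ii), the non-zero weights of $T$ on $\fh$ lie in $\Delta$. The vector $v_\al$ has weight $q_\al\bar\al$, which gives (iii).
\end{proof}

For such a $\rho$, the formula $\hat\rho(x_\al(c))=\rho_\al\sm1{ct^{\lam_\al}}01$ defines a graded representation
\begin{equation}\label{hat}
\hat\rho:G\longrightarrow H(k[\Lam])\sub\End(\fh)\otimes k[\Lam].
\end{equation}
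Indeed, its specialization at any $\chi\in\Hom(\Lam,k^\times)$ is the representation $\rho\circ\chi$, and $\chi$ preserves the $\ep$-adic filtration. By Proposition \ref{isog}(ii), our task is to identify $\hat\rho$.

\begin{lem}\label{torus}
Let $\rho$ be a representation of $G$ onto a non-trivial algebraic group $X$. Let $\Gamma\sub\Lam$ have finite index, and suppose that $R^\times$ and $\al\mapsto q_\al$ are invariant under $\Gamma$. Suppose that the group scheme $D=\Hom(Q/\Gamma,\Gm)$ acts on $X$ by $\chi\cdot\rho(x_\al(c))=\rho(x_\al(\chi(\al)c))$. Assume that its weights on $\Lie X$ outside $\Lam/\Gamma$ are the classes $q_\al\al+\Gamma$, that each has multiplicity one, and that none is $n$ times another with $n\geq2$. Then $T$ is a maximal torus of $X^D$.
\end{lem}

\begin{proof}
Consider the unipotent subgroup of $X$ contracted by the cocharacter $\rho\circ h_\al$. By (F1), its fixed group under $\ker(q_\al\al)\sub D$ has dimension one. The identity component of this fixed group is therefore $\rho(X_\al)$. So $\rho(X_\al)$ depends only on $\al+\Gamma$, and it is normalized by any torus $T'$ with $T\sub T'\sub X^D$.

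By Lemma \ref{diag}, each $s\in T'$ acts on the root groups by a quasi-character, and this quasi-character is invariant under $\Gamma$. By Lemma \ref{quasi}, a fixed power of it lies in $\Hom(\bar Q,k^\times)$. Hence $T'\sub T\,Z(X)$. As $X$ is perfect, $T'=T$.
\end{proof}

We distinguish two cases, according to whether the following holds:
\begin{equation}\label{bad}
\text{$p=2$ and $H$ has type $A_1,B_n,C_n$ or $F_4$; or $p=3$ and $H$ has type $G_2$.}
\end{equation}

\begin{pro}\label{caseone}
Let $\rho$ be as in Lemma \ref{quot}. If \eqref{bad} fails, then $G$ is isogenous to a tame multiloop group.
\end{pro}

\begin{proof}
In this case $\fd$ is the unique minimal submodule of $\fh$, and it is not abelian. So $\fd$ is irreducible and $H\to\GL(\fd)$ is a closed immersion. Let $\CE\sub\End(\fd)\otimes k[\Lam]$ be the graded algebra spanned by $\hat\rho(G)$. By Burnside's theorem, evaluation at $t=1$ maps $\CE$ onto $\End(\fd)$. Let $\Gamma$ be the group generated by the monoid $\Gamma^+=\{\sg\in\Lam\mid t^\sg\in\CE\}$.

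Put $n=\dim\End(\fd)$. There is a multilinear polynomial $\Phi(x_1,\dots,x_n;y)$, alternating in the $x_i$, whose values on $\End(\fd)$ are scalars and are not all zero \cite[\S1.4]{Row80}. Here $y$ is a list of further variables. Choose homogeneous arguments $b_1,\dots,b_n,y$ in $\CE$ on which $\Phi$ does not vanish. At $t=1$ the $b_i$ become a basis of $\End(\fd)$. For homogeneous $x\in\CE$, Cramer's rule gives
\[
\Phi(b_1,\dots,b_n;y)\,x=\sum_i\Phi(b_1,\dots,b_{i-1},x,b_{i+1},\dots,b_n;y)\,b_i .
\]
Each non-zero value of $\Phi$ here is a multiple of some $t^\sg$ with $\sg\in\Gamma^+$. So at $t=1$ the element $x$ is a combination of those $b_i$ whose degree is congruent to that of $x$ modulo $\Gamma$. Hence $\End(\fd)$ inherits a grading by $Q/\Gamma$. The resulting action of $D=\Hom(Q/\Gamma,\Gm)$ on $\GL(\fd)$ rescales each $\rho(X_\al)$ through $\al$. It therefore preserves the subgroup $H$ which they generate.

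Let $R_1=\{\al\mid q_\al=1\}$. The graded space $\sum_\ga d\rho(L_c\cap L_\ga)t^{\lam_\ga}$ is stable under $\CE$. So for $\al\in R_1$ and $\sg\in\Gamma^+$ we have $\al+\sg\in R_1$ and $kv_{\al+\sg}=kv_\al$. Being $W$-stable, $R_1$ is also invariant under a subgroup of finite index in $\Lam$. It follows that $R_1+\Gamma=R_1$, and that $kv_\al$ depends only on $\al+\Gamma$.

By Lemma \ref{quot}(ii), the weights of $D$ on $\fh$ outside $\Lam/\Gamma$ are thus the elements of $R_1/\Gamma$, each with multiplicity one. In particular $\Gamma$ has finite index. If $q_\al=2$, then $v_\al$ has weight $2\al+\Gamma$, so $2\al\in R_1$, which is impossible. Hence $R_1=R^\times$.

By Lemma \ref{torus}, $T$ is a maximal torus of the reductive group $(H^D)^0$. It is central there, so $(H^D)^0=T$. The action of $D$ is faithful, since $R^\times$ generates $Q$. Its identity component $D^0$ acts by inner automorphisms that commute with $D$, so $D^0$ is a subgroup scheme of $T$. Comparing dimensions gives $D^0=T$. Thus $D$ is smooth, which means that $[\Lam:\Gamma]$ is prime to $p$. So $(H,D)$ is as in Example \ref{loop}, and $\hat\rho(X_\al)$ is the root group defined there.
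\end{proof}

\begin{pro}\label{casetwo}
Let $\rho$ be as in Lemma \ref{quot}. If \eqref{bad} holds and $G$ is periodic, then $G$ is isogenous to $G_R$.
\end{pro}

\begin{proof}
The main point is that $T$ is a maximal torus of $H$.

\emph{Step 1: there are finitely many groups $\rho(X_\al)$.} Let $\theta\in\Theta$ act trivially on $L(0)$, with degree $\sg$ on $L(b_0)$. Then $\rho(\theta)$ lies in the Levi subgroup $Z_H(T)$. By Lemma \ref{quot}(ii) it fixes the root spaces of $Z_H(T)$, so it is central in $Z_H(T)$.

Choose a base of the roots of $H$ compatible with the ordering of $\bar Q$. A root of $H$ that restricts to $b_0$ differs from the highest root by a sum of roots of $Z_H(T)$. So $\rho(\theta)$ acts as a scalar on $\fh(b_0)$, and similarly on $\fh(-b_0)$. For $\bar\be=\pm b_0$, the root coordinates of $\rho(x_\be(c))$ are linear in $c$, so $\rho(X_\be)$ is determined by its tangent line. Therefore $\rho(X_{\pm(\be+\sg)})=\rho(X_{\pm\be})$ for $\bar\be=b_0$, and $\rho(n_{\be+\sg}n_\be^{-1})\in T$.

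By periodicity, these elements $n_{\be+\sg}n_\be^{-1}$ and their $N$-conjugates generate a subgroup of finite index in $W_1$. So there is a subgroup $\Gamma_1$ of finite index in $\Lam$ under which $R^\times$, $q_\al$ and $\rho(X_\al)$ are all invariant.

\emph{Step 2: a larger algebraic quotient.} Put $\Gamma=2\Gamma_1$ and $D=\Hom(Q/\Gamma,\Gm)$. Regard $H(k[\Lam/\Gamma])$ as an algebraic group over $k$. Let $X$ be the image of $G$ in it under \eqref{hat}, and let $Y_\al$ be the image of $X_\al$. The group scheme $D$ acts on $X$, and the tangent line of $Y_\al$ has weight $q_\al\al+\Gamma$.

We have $2\al\notin R^\times+\Gamma_1$ for all $\al\in R^\times$. Together with Lemma \ref{quot}(iii), this shows that none of these weights is $n$ times another with $n\geq2$. It also shows that $q_\al\al\equiv q_\be\be\pmod\Gamma$ implies $\al\equiv\be\pmod{\Gamma_1}$, and hence $Y_\al=Y_\be$.

Order the roots so that those with the same $Y_\al$ are consecutive. By Lemma \ref{gauss}, the image of each curve $\prod x_{\al_i}(c_i\ep)$ lies in the closure of
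\[
\prod_{\bar\al<0}Y_\al\cdot Z_X(T)\cdot\prod_{\bar\al>0}Y_\al ,
\]
where each distinct $Y_\al$ is taken once. These curves cover $X$. So $\dim X-\dim Z_X(T)$ is at most the number of distinct $Y_\al$. Their tangent lines have distinct weights, so they are all the weight spaces of $\Lie X$ outside $\Lam/\Gamma$. By Lemma \ref{torus}, $(X^D)^0/T$ is unipotent.

\emph{Step 3: removing the infinitesimal part of $D$.} Let $F=D_{\mathrm{red}}$ and $Z=(X^F)^0/T$. The restricted Lie algebra $\Lie Z$ is graded by the $p$-primary part of $\Lam/\Gamma$. Its component of degree zero is the Lie algebra of $(X^D)^0/T$. Every homogeneous element has an iterated $p$-th power of degree zero, so it is nilpotent in a faithful representation of $Z$. The homogeneous elements form a set closed under brackets. By Jacobson's form of Engel's theorem \cite[II.2]{Jac62}, all elements of $\Lie Z$ are nilpotent. So $Z$ contains no non-trivial torus, and $T$ is a maximal torus of $X^F$.

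\emph{Step 4: $T$ is maximal in $H$.} The group $F$ acts on the maximal adjoint semisimple quotient $\prod H_i$ of $X$. One factor, say $H_1$, is isogenous to $H$. It satisfies \eqref{bad}, so all its automorphisms are inner. The stabilizer of $H_1$ in $F$ thus acts through a diagonalizable subgroup $F_1\sub H_1$. The torus $F_1^0$ is the image of $T$, and $|F_1/F_1^0|$ is prime to $p$.

The group $F_1$ lies in the proper Levi subgroup $Z_{H_1}(F_1^0)$. In types $A_1$, $B_n$, $C_n$ and $F_4$ a proper Levi subgroup has no odd torsion prime, and in type $G_2$ it has no torsion prime at all. By (F2), $F_1$ centralizes a maximal torus of $H_1$. Embedding this torus diagonally along the $F$-orbit of $H_1$, we find a torus of dimension $\rank H$ in $(\prod H_i)^F$. By (F1) and Step 3, $\rank H\leq\dim T$.

So $T$ is a maximal torus of $H$, and $\rho(x_\al(c))=y_{q_\al\bar\al}(\kappa_\al c^{q_\al})$ for root homomorphisms $y$ of $H$ and scalars $\kappa_\al\neq0$. By Lemma \ref{quot}(ii), the roots of $H$ are exactly the $q_\al\bar\al$. If $\Delta$ is reduced, then all $q_\al=1$, and up to rescaling $\hat\rho$ is the defining representation of $G_R$. If $\Delta=BC_\ell$, then $q_\al=p=2$ for every short $\al$, because the root system of $H$ is reduced. Then $H$ has type $C_\ell$, and up to rescaling $\hat\rho$ is the representation of $G_R$ by its linear parts. Proposition \ref{isog}(ii) completes the proof.
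\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that (i) fails. By Theorem \ref{fd} we can choose $\rho$ as in Lemma \ref{quot}. In view of Propositions \ref{caseone} and \ref{casetwo}, it remains to show that $G$ is periodic when \eqref{bad} holds. By Theorem \ref{fd} we may assume that $\Delta=A_1$, and it suffices to show that $J$ is special.

We have a grading $\fh=\fh(-a)\oplus\fh(0)\oplus\fh(a)$. Types $F_4$ and $G_2$ admit no such grading. In the other types of \eqref{bad}, $\fh(a)$ is a Jordan algebra of symmetric matrices or the Jordan algebra of a quadratic form. Both are special; for the latter see \cite{JM71}. The map $e_{a+\lam}\mapsto d\rho(e_{a+\lam})t^\lam$ embeds $J$ in $\fh(a)\otimes k[\Lam]$. So $J$ is special.
\end{proof}

\section{On lifting and uniqueness}\label{uniq}

We now compare the list in Theorem \ref{main} with characteristic $0$, and deduce the isomorphism theorem. Over $\C$, the pairs $(H,D)$ of Example \ref{loop} describe the centerless Lie tori that are finitely generated over their centroids, and $\Gamma$ is the support of the centroid \cite{ABFP09}.

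\begin{pro}\label{lift}
The pairs $(H,D)$ of Example \ref{loop} over $k$ are exactly the reductions modulo $p$ of those pairs in characteristic $0$ for which $[\Lam:\Gamma]$ is prime to $p$.
\end{pro}

\begin{proof}
The scheme of homomorphisms from $D$ to the automorphism group of a Chevalley group is smooth \cite[XI, 4.2]{SGA3}. So an action over $k$ lifts to the Witt vectors of $k$. The weight spaces are direct summands of the Lie algebra, so they have the same dimensions in both fibers.

Conversely, let $D=D^0\times F$ act on $H$ over $\C$, with $F$ finite. By \cite{BM55}, $F$ normalizes a maximal torus $T_1\supseteq D^0$, which we may take to be the standard one. The quotient of $T_1(\C)$ by its torsion subgroup is uniquely divisible, so it has trivial $H^1$ as an $F$-module. After conjugation by $T_1(\C)$, each element of $F$ is therefore a torsion point of $T_1$ times an automorphism defined over $\Z$. The action is then defined over a ring of cyclotomic integers. As $p\nmid|F|$, reduction at a prime above $p$ preserves the weight multiplicities.
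\end{proof}

A quantum torus also lifts to the Witt vectors, by lifting its parameters. So for $p\geq5$, Theorem \ref{main} says that \emph{every group of extended affine Lie type is isogenous to the reduction of one in characteristic $0$}. This fails for $p=2,3$. For instance, the EARS of types $F_4$ and $G_2$ with twist number greater than $3$ belong to no EALA \cite{AG01}, but they occur in Theorem \ref{exist}.

Let $k_0$ be a field with algebraic closure $k$. A group of type $R$ \emph{over $k_0$} is one for which the graded algebra $\CA$ and the maps $\varphi_\al$ are defined over $k_0$. Two such groups are isogenous over $k_0$ if one can take all $\kappa_\al$ in $k_0$. The group $G_R$ is defined over the prime field.

\begin{thm}[Uniqueness Theorem]\label{unique}
Let $k_0$ be a perfect field of characteristic $p$. Suppose that $p=2$ and $R$ is not of type $A_\ell$ or $G_2$, or that $p=3$ and $R$ is of type $G_2$. Then $G_R$ is the only group of type $R$ over $k_0$, up to isogeny over $k_0$.
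\end{thm}

\begin{proof}
We first work over $k$. By Theorem \ref{main}, it suffices to treat a tame multiloop group. The integer $m$ in \eqref{rule} is a power of $p$, so $\Gamma+m\Lam=\Lam$. Hence $R^\times=\Delta+\Lam$, and $\Delta$ is reduced. If $\Gamma=\Lam$, then $D$ is a maximal torus of $H$ and the group is $G_R$. To prove that $\Gamma=\Lam$, we may pass to characteristic $0$ by Proposition \ref{lift}.

There we use a standard argument. Decompose $\fh=\bigoplus_{\sg\in\Lam/\Gamma}\fh^\sg$. The algebra $\fg=\fh^0$ is simple of type $\Delta$. By its weights, each $\fh^\sg$ is the sum of the adjoint $\fg$-module and a trivial module. So $\fh=(\fg\otimes B)\oplus\mathfrak c$, where $\dim B=[\Lam:\Gamma]$ and $\mathfrak c$ is the centralizer of $\fg$.

Outside type $A$, the space $\Hom_\fg(\fg\otimes\fg,\fg)$ is spanned by the bracket. So $[x\otimes u,y\otimes v]\equiv[x,y]\otimes uv$ modulo $\mathfrak c$, for a commutative product on $B$. There are positive root vectors $x,y,z$ with $[x,z]=0$ and $[[x,y],z]\neq0$. The Jacobi identity for these shows that $B$ is associative. Thus $B$ is a commutative twisted group algebra of $\Lam/\Gamma$, hence a product of copies of the ground field. It has no derivations, so $\mathfrak c$ centralizes $\fg\otimes B$. As $\fh$ is simple, $\mathfrak c=0$ and $\dim B=1$.

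Now let $G$ be defined over $k_0$. The families $(\kappa_\al)$ that give an isogeny with $G_R$ over $k$ form a non-empty Galois-stable set. By Lemma \ref{diag}, any two of them differ by a quasi-character. In particular each is determined by its values on $\Pi$, so it is defined over a finite extension of $k_0$. Since $k^\times$ has no $p$-torsion, Lemma \ref{quasi} shows that every quasi-character is a character of $Q$. Our set is therefore a torsor under the split torus $\Hom(Q,\Gm)$. By Hilbert's Theorem 90 it has a point over $k_0$.
\end{proof}

\section{Applications}\label{appl}

We finish by applying the classification to the groups of \cite{AFI22}. Let $\fg$ be a tame complex EALA of reduced type and rank at least $2$, with root system $R$, which admits a Chevalley automorphism. By \cite[\S5]{AFI22}, its core has a $Q$-graded integral form $\fg_c^\Z$. The non-isotropic components of $\fg_c^\Z$ are spanned by the vectors $E_\al$ of a Chevalley system, and $\fg_c^\Z$ is stable under the divided powers of the $\ad E_\al$. For a field $k_0$, let $G_\fg(k_0)$ be the group generated by the maps $\exp(c\ad E_\al)$ on $\fg_c^\Z\otimes k_0$. This is the adjoint group of \cite[\S8]{AFI22}.

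\begin{pro}\label{red}
$G_\fg(k_0)$ is a group of type $R$ over $k_0$.
\end{pro}

\begin{proof}
We may take $k_0=k$. Axioms (G1) and (G2) are clear. In characteristic $0$, (G3) follows from Remark \ref{zero}, so let $p>0$. Given $\al$, choose $\be$ so that $\bar\al,\bar\be$ form a base of an irreducible subsystem of rank $2$. Then $[E_\al,E_\be]=\pm E_{\al+\be}$. So $\ad E_\al$ is non-zero modulo $p$.

Let $g\in G[\ep]$ have constant term $1$. Lift it to a word $\tilde g$ over the Witt vectors of $k$. After multiplying by $\tilde g(0)^{-1}$, we may assume that $\tilde g(0)=1$. Apply Lemma \ref{gauss} in characteristic $0$ to write $\tilde g=u^-mu^+$. The three factors are computed from $\tilde g$ by ring operations and by taking homogeneous components, so they are integral.

The component of degree $\al$ of $u^\pm$ is $f_\al\ad E_\al$, plus terms that involve only roots of smaller absolute height. By induction, all $f_\al$ are integral. Reducing modulo $p$, we obtain the same kind of decomposition of $g$. Hence the leading coefficient of $g-1$ lies in $\CA(0)+\sum_\al k\ad E_\al$. This is (G3).
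\end{proof}

So Theorem \ref{main} applies to these groups in every positive characteristic, and Theorem \ref{unique} gives the following.

\begin{cor}
Let $k_0$ be a perfect field of characteristic $p$. Suppose that $p=2$ and $\fg$ is not of type $A_\ell$ or $G_2$, or that $p=3$ and $\fg$ is of type $G_2$. Then $G_\fg(k_0)$ is isogenous over $k_0$ to $G_R$. In particular, its isogeny class depends only on the root system of $\fg$.
\end{cor}

For example, the octonion torus gives EALAs of type $F_4$ and nullity $3$ whose centerless core is a multiloop algebra of $E_8$. In characteristic $2$, every group with their root system is isogenous to a subgroup of $F_4(k[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}])$.

\end{document}
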